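\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{DEF}{Definition}
\newtheorem*{REM}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\wal}{\mathfrak{w}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Khovanskii bases and prime cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh and Manon showed that a prime cone in a tropical variety gives a valuation
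with a finite Khovanskii basis, and that for positively graded algebras prime
cones detect the subductive valuations. We prove both theorems using Hilbert's
basis theorem and linear algebra, without term orders or Gr\"obner bases. We
also determine exactly when a valuation with a finite Khovanskii basis of
homogeneous elements is subductive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A valuation with finitely generated associated graded algebra lets one replace
an algebra by a simpler one, in the best case by a semigroup algebra. It is
therefore natural to ask where such valuations come from. Kaveh and Manon
\cite{KM} gave an answer in terms of the prime cones of a tropical variety. The
aim of this note is to give a short proof of their two main results,
\cite[Theorems 1 and 2]{KM}.

We begin with the definitions. Let $A$ be a finitely generated domain of
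dimension $d\geq 1$ over a field $\kk$, and let $\succ$ be a total group
ordering on $\Q^r$. A \emph{valuation} is a map
$\val: A\setminus\{0\}\to\Q^r$ that vanishes on $\kk^*$ and satisfies
$\val(fg)=\val(f)+\val(g)$ and $\val(f+g)\succeq\min\{\val(f),\val(g)\}$. Its
\emph{rank} is the rank of the group generated by its values. Let
$F_{\val\succeq a}$ consist of $0$ and the elements of value $\succeq a$, define
$F_{\val\succ a}$ in the same way, and put
$$\gr_\val(A)=\bigoplus_{a\in\Q^r}F_{\val\succeq a}/F_{\val\succ a}.$$
This is a domain. We write $\bar f$ for the class of $f\neq0$ in degree
$\val(f)$.

Fix nonzero algebra generators $\cB=\{b_1,\dots,b_n\}$ of $A$, and let $I$ be
the kernel of $\pi:\kk[\x]=\kk[x_1,\dots,x_n]\to A$, $x_i\mapsto b_i$.

\begin{DEF}\label{def-basis}
A subset of $A\setminus\{0\}$ is a \emph{Khovanskii basis} for $\val$ if its
classes generate the algebra $\gr_\val(A)$. We call $\val$ a \emph{weight
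valuation} (for $\cB$) if each $F_{\val\succeq a}$ is spanned by monomials
$b^\alpha=\pi(\x^\alpha)$.
\end{DEF}

A matrix $M\in\Q^{r\times n}$ gives $\x^\alpha$ the \emph{weight} $M\alpha$. The
\emph{initial form} $\In_M(p)$ of a polynomial is the sum of its terms of least
weight, and $\In_M(I)$ is the ideal generated by the $\In_M(p)$ with $p\in I$.
A vector $u\in\Q^n$ is treated as a matrix with one row, with the usual order on
$\Q$. The \emph{tropical variety} $\cT(I)$ consists of those $u$ for which
$\In_u(I)$ is free of monomials.

Let $I_h\subset\kk[x_0,\x]$ be the homogenization of $I$ by total degree, and
always give $x_0$ weight zero. By a \emph{cone} we mean an equivalence class
$C\subset\Q^n$ of the relation $\In_u(I_h)=\In_{u'}(I_h)$. These are the
relatively open cones of the fan used in \cite{KM}, and $\dim(C)$ is the
dimension of the linear span of $C$. Setting $x_0=1$ shows that all $u\in C$ have
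the same initial ideal $\In_C(I)=\In_u(I)$. A cone $C\subset\cT(I)$ is
\emph{prime} if this ideal is prime.

The first theorem requires no grading on $A$. It contains \cite[Theorem 1]{KM}
and its converse \cite[Theorem 6]{KM} for weight valuations.

\begin{THM}[Kaveh--Manon]\label{th-one}
\leavevmode
\begin{itemize}
\item[(1)] Let $C\subset\cT(I)$ be a prime cone, let $M\in\Q^{r\times n}$ have
its rows in $C$, and order $\Q^r$ lexicographically. There is a weight valuation
$\val$ such that $\val(b_i)$ is the $i$-th column of $M$ and
$x_i\mapsto\bar b_i$ induces an isomorphism
$$\kk[\x]/\In_C(I)\cong\gr_\val(A).$$
In particular, $\cB$ is a Khovanskii basis, the columns of $M$ generate the
semigroup of values, and $\val$ is discrete of rank equal to $\rank(M)$. One can
take $r=d$ and $\rank(M)=\dim(C)$.
\item[(2)] Let $\val$ be a weight valuation, for any group ordering on $\Q^r$.
There is a prime cone $C\subset\cT(I)$ with $\dim(C)\geq\rank(\val)$ and
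$\kk[\x]/\In_C(I)\cong\gr_\val(A)$.
\end{itemize}
\end{THM}

Given a finite Khovanskii basis and $f\neq 0$, we can write
$\bar f=\sum c_\alpha\bar b^\alpha$, where the $b^\alpha$ are monomials in the
basis of value $\val(f)$. A \emph{subduction step} replaces $f$ by
$f-\sum c_\alpha b^\alpha$, which is zero or has a larger value. The valuation
is \emph{subductive} with respect to the basis if every $f$ can be reduced to
zero in finitely many steps. (Remark \ref{rem-choices} deals with the choices
made along the way.) It is \emph{subductive} if this holds for some finite
Khovanskii basis.

We call $A=\bigoplus_{i\geq0}A_i$ \emph{positively graded} if all the $A_i$ are
finite dimensional. As in \cite{IW}, a valuation is then \emph{homogeneous} if
$\val(f)$ is always the least value of a nonzero homogeneous component of $f$.
The second theorem is \cite[Theorem 2]{KM}.

\begin{THM}[Kaveh--Manon]\label{th-two}
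Let $A$ be positively graded.
\begin{itemize}
\item[(1)] A homogeneous valuation is subductive with respect to any finite
Khovanskii basis of homogeneous elements.
\item[(2)] Let the generators $b_i$ be homogeneous and let $r\geq1$. There is a
valuation of rank $r$ that has $\cB$ as a Khovanskii basis and is subductive
with respect to $\cB$ if and only if $\cT(I)$ contains a prime cone of dimension
at least $r$.
\end{itemize}
\end{THM}

In \cite{KM}, part (1) is stated without the hypothesis that the valuation is
homogeneous. Read literally, that statement is false, as the example below
shows. The following complement says that our hypothesis excludes only the
counterexamples.

\begin{THM}\label{th-three}
Let $A$ be positively graded and let $\val$ have a finite Khovanskii basis of
homogeneous elements. The following are equivalent:
\textup{(a)} $\val$ is homogeneous;
\textup{(b)} $\val$ is subductive;
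\textup{(c)} $\dim\gr_\val(A)=d$.
All three hold if $\val$ has rank $d$.
\end{THM}

Together with Theorem \ref{th-two}(1), this also shows that in Theorem
\ref{th-two}(2) it makes no difference whether subduction is required to
terminate for $\cB$ or for some other finite Khovanskii basis.

Each half of Theorem \ref{th-one} comes from one use of the Noetherian property.
For (1), we must show that among the polynomials representing $f\in A$ there is
one whose least weight is largest. For the first row of $M$ this follows from an
ascending chain of principal ideals. The other rows only refine the grading of
$\kk[\x]/\In_C(I)$. For (2), the ideal $\In_M(I_h)$ is generated in degrees at
most some $m$, and all vectors that compare the monomials of degree at most $m$
as $M$ does lie in one cone. This gives the cone and its dimension together.

These two arguments replace several ingredients of the original proof: iterated
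initial ideals \cite[Lemma 8.8]{KM}, the finiteness statement
\cite[Proposition 3.6]{KM} and the theorem on dimensions of initial ideals behind
it, adapted bases \cite[Lemma 3]{KM}, and higher rank Gr\"obner theory
\cite[Lemmas 8.5--8.7 and Proposition 8.10]{KM}. The closest later treatment
that we know is that of Bossinger \cite{Bos}, \cite[Section 3]{Survey}. It
concerns full rank valuations on graded algebras and builds on the Gr\"obner
theory of \cite{KM}.

\begin{REM}
The tools we use are known ones. Lemma \ref{lem-gr} is
\cite[Lemma 3.4]{KM}, which we reprove. Lemma \ref{lem-rank-one} is the usual
proof of Krull's intersection theorem for a principal ideal, applied to a Rees
algebra of the kind used in \cite{Teissier, Anderson}. Proposition
\ref{prop-forward} is modeled on the composition of valuations
\cite[Chapter VI]{ZS}. Replacing an order by a linear form on a finite set is a
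device from \cite{Bayer, Caldero}, also used in \cite[Lemma 8.9]{KM}. Comparing
initial ideals by their Hilbert functions is standard \cite[Section 2.4]{MS}, and
a related perturbation of quasi-monomial valuations appears in
\cite[Lemma 2.10]{LX}. The termination arguments in Section \ref{sec-graded}
follow \cite[Example 2.14]{KM}; see also Schmitt \cite[Section 2.2]{Schmitt}.
\end{REM}

\medskip
\noindent\textbf{An Example.}
Give $A=\mathbb{C}[x,y]$ its usual grading, and consider the classical valuation
along a transcendental arc,
$$\val(f)=\operatorname{ord}_{t=0}f(e^t,t).$$
The piece of $\gr_\val(A)$ in degree $a\in\Z_{\geq0}$ is spanned by $\bar y^a$,
so $\{x,y\}$ is a Khovanskii basis of homogeneous elements. Starting from $x-1$,
which has value $1$, every subduction step subtracts a multiple of $y$. Hence we
never reach zero. Since $\dim\gr_\val(A)=1$, Theorem \ref{th-three} shows that
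$\val$ is not subductive with respect to any other finite basis either.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $e_1,\dots,e_n$ is the standard basis of $\Z^n$, and $|\alpha|$ is the
total degree of $\x^\alpha$.
\item A polynomial is \emph{$M$-homogeneous} if all its terms have the same
weight. An ideal is $M$-homogeneous if it is spanned by such polynomials.
\item Statements in \cite{KM} are numbered as in the arXiv text.
\end{itemize}

\section{The filtration of a weighting matrix}\label{sec-weights}
In this section we reduce the construction of a weight valuation to two
conditions on a matrix $M\in\Q^{r\times n}$. Let $F_{M\succeq a}$ and
$F_{M\succ a}$ be the spans of the $b^\alpha$ with $M\alpha\succeq a$ and
$M\alpha\succ a$ respectively. They define a graded algebra
$\gr_M(A)=\bigoplus_aF_{M\succeq a}/F_{M\succ a}$.

\begin{lemma}\label{lem-gr}
Sending an $M$-homogeneous polynomial $g$ of weight $a$ to the class of $\pi(g)$
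in $F_{M\succeq a}/F_{M\succ a}$ induces an isomorphism
$\kk[\x]/\In_M(I)\cong\gr_M(A)$. Every nonzero $M$-homogeneous element of
$\In_M(I)$ is the initial form of an element of $I$.
\end{lemma}

\begin{proof}
The rule defines a surjective graded homomorphism $\kk[\x]\to\gr_M(A)$. A
nonzero $g$ of weight $a$ is in its kernel exactly when $g+h\in I$ for some $h$
whose terms have weights $\succ a$. This says that $g$ is the initial form of an
element of $I$.
\end{proof}

We say that $f\in A$ \emph{has $M$-value $a$} if
$f\in F_{M\succeq a}\setminus F_{M\succ a}$. There is at most one such $a$, and
we denote it by $\val_M(f)$.

\begin{lemma}\label{lem-valuation}
Suppose that $\In_M(I)$ is prime and free of monomials, and that every nonzero
element of $A$ has an $M$-value. Then $\val_M$ is a weight valuation,
$\val_M(b_i)=Me_i$, and $x_i\mapsto\bar b_i$ induces
$\kk[\x]/\In_M(I)\cong\gr_{\val_M}(A)$.
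\end{lemma}

\begin{proof}
We have $F_{\val_M\succeq a}=F_{M\succeq a}$ and
$F_{\val_M\succ a}=F_{M\succ a}$. These are subspaces, which gives the inequality
for sums. By Lemma \ref{lem-gr} the algebra $\gr_M(A)$ is a domain. So the class
of $fg$ in degree $\val_M(f)+\val_M(g)$ is nonzero, which gives the rule for
products. Since $1$ and $x_i$ are not in $\In_M(I)$, the same lemma shows that
$\val_M$ vanishes on $\kk^*$ and that $\val_M(b_i)=Me_i$.
\end{proof}

Conversely, let $\val$ be a weight valuation and let $M$ have columns
$\val(b_i)$. Then $\val(b^\alpha)=M\alpha$, so
$F_{\val\succeq a}=F_{M\succeq a}$ for all $a$, and $\val=\val_M$. Thus the weight
valuations of Definition \ref{def-basis} are the valuations of the form $\val_M$,
as in \cite{KM}.

We will also use the elementary fact that elements with distinct values are
linearly independent. In particular, a valuation takes finitely many values on a
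finite dimensional subspace.

\section{Valuations from prime cones}\label{sec-forward}
Here we prove Theorem \ref{th-one}(1). We start with a single row.

\begin{lemma}\label{lem-rank-one}
If $u\in\Q^n$ and $1\notin\In_u(I)$, then every nonzero $f\in A$ has a
$u$-value.
\end{lemma}

\begin{proof}
After scaling, $u\in\Z^n$. The element $f$ lies in $F_{u\geq c}$ for some
$c\in\Z$, and we must show that it does not lie in all of these spaces. The Rees
algebra
$$R=\bigoplus_{c\in\Z}F_{u\geq c}\,t^{-c}
=\kk[t,\,b_1t^{-u\cdot e_1},\dots,b_nt^{-u\cdot e_n}]\subset A[t,t^{-1}]$$
is Noetherian. If $f$ lies in every $F_{u\geq c}$, then
$fR\subset ft^{-1}R\subset ft^{-2}R\subset\cdots$ is a chain of ideals of $R$.
So $ft^{-c-1}\in ft^{-c}R$ for some $c$. Cancelling in the domain $A[t,t^{-1}]$
gives $t^{-1}\in R$, that is, $1\in F_{u>0}$. By Lemma \ref{lem-gr} this means
$1\in\In_u(I)$, a contradiction.
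\end{proof}

\begin{proposition}\label{prop-forward}
Order $\Q^r$ lexicographically. Suppose that the rows $u_1,\dots,u_r$ of $M$ all
give the same proper ideal $J=\In_{u_j}(I)$. Then $\In_M(I)=J$, and every nonzero
$f\in A$ has an $M$-value.
\end{proposition}

\begin{proof}
The ideal $J$ is homogeneous for each row, so it is $M$-homogeneous. Put $u=u_1$.
Since the order is lexicographic, $\In_M(p)=\In_M(\In_u(p))$ for all $p$. For
$p\in I$ this is an $M$-homogeneous component of $\In_u(p)\in J$, so it lies in
$J$. Conversely, by Lemma \ref{lem-gr} a nonzero $M$-homogeneous $g\in J$ equals
$\In_u(p)$ for some $p\in I$, and then $g=\In_M(p)$. Hence $\In_M(I)=J$.

By Lemma \ref{lem-rank-one}, $f$ has a $u$-value $c$. By Lemma \ref{lem-gr},
$$f\equiv\pi(g)\pmod{F_{u>c}}$$
for some $u$-homogeneous $g\notin J$ of weight $c$, and this remains true if we
delete from $g$ those $M$-homogeneous components that lie in $J$. After doing so
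we have $\In_M(g)\notin J$. The weight $a$ of $\In_M(g)$ has first coordinate
$c$, so $F_{u>c}\subset F_{M\succ a}$. Therefore
$$f\equiv\pi(\In_M(g))\pmod{F_{M\succ a}},$$
and Lemma \ref{lem-gr} shows that $f$ has $M$-value $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-one}(1)]
Proposition \ref{prop-forward} and Lemma \ref{lem-valuation} give the valuation
and the isomorphism. The values are the degrees occurring in $\gr_\val(A)$,
namely the $M\alpha$ with $\alpha\in\Z_{\geq0}^n$. They generate a lattice of
rank equal to $\rank(M)$.

If some columns of $M$ are linearly independent, the monomials in the
corresponding $b_i$ have distinct values, so these $b_i$ are algebraically
independent. Thus $\rank(M)\leq d$ for every $M$ with rows in $C$. It follows
that $\dim(C)\leq d$, and we can choose $d$ rows in $C$ with
$\rank(M)=\dim(C)$.
\end{proof}

The next example is not needed in the proofs. It shows that Lemma
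\ref{lem-rank-one} does not extend to all matrices, even when $\In_M(I)$ is prime
and free of monomials. In particular, the maximum that defines $\val_M$ in
\cite[Section 3.1]{KM} need not be attained for such $M$.

\begin{example}
Let $A=\kk[x,y]$, with generators $x$, $y$ and $z=(x-1)(1-y)$ of weights $(0,0)$,
$(0,1)$ and $(1,0)$, ordered lexicographically. Then
$\In_M(I)=\langle x-1\rangle$. For all $j\geq1$,
$$x-1=z(1+y+\dots+y^{j-1})+(x-1)y^j\in F_{M\succeq(0,j)},$$
but $x-1\notin zA=F_{M\succeq(1,0)}$. An $M$-value must be the weight of a
monomial, so $x-1$ has none.
\end{example}

\section{Prime cones from valuations}\label{sec-converse}
In this section the ordering on $\Q^r$ is arbitrary. We use Gordan's alternative
\cite[Section 7.8]{Schrijver}: if $D\subset\Q^r$ is finite and no nontrivial
nonnegative rational combination of its elements is zero, then some
$\lambda\in\Q^r$ has $\lambda\cdot\gamma>0$ for all $\gamma\in D$. This applies
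whenever all elements of $D$ are $\succ0$. For the lexicographic order one can
simply take $\lambda=(1,\epsilon,\dots,\epsilon^{r-1})$ with $\epsilon>0$ small.

\begin{proposition}\label{prop-converse}
For every $M\in\Q^{r\times n}$ there is a cone $C$ with $\In_C(I)=\In_M(I)$ whose
linear span contains the rows of $M$.
\end{proposition}

\begin{proof}
The degree $j$ part of $I_h$ is
$V_j=\{x_0^jp(\x/x_0)\mid p\in I,\ \deg p\leq j\}$. The degree $j$ part of
$\In_M(I_h)$ is spanned by the initial forms of elements of $V_j$. So it is the
associated graded space of $V_j$ for the filtration by weight, and has dimension
$\dim V_j$. We also see that setting $x_0=1$ takes $\In_M(I_h)$ onto $\In_M(I)$.
Both statements hold for every matrix, in particular for every $u\in\Q^n$.

Choose $m$ such that $\In_M(I_h)$ is generated in degrees $\leq m$, and put
$$\Lambda=\{\lambda\in\Q^r\mid \lambda\cdot(M\alpha-M\beta)>0
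\text{ whenever } M\alpha\succ M\beta \text{ and } |\alpha|,|\beta|\leq m\}.$$
This set is open, and nonempty by Gordan's alternative. Hence it spans $\Q^r$.

For $\lambda\in\Lambda$, the vector $u=\lambda M$ compares the monomials of degree
$\leq m$ exactly as $M$ does, ties included. So $\In_u(I_h)$ agrees with
$\In_M(I_h)$ in degrees $\leq m$, and therefore contains it. The two ideals have
the same dimension in each degree, so they are equal. Thus the vectors
$\lambda M$, $\lambda\in\Lambda$, lie in a single cone $C$, and
$\In_C(I)=\In_M(I)$. These vectors span the row space of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-one}(2)]
Let $M$ have columns $\val(b_i)$. Then $\val=\val_M$, and by Lemma \ref{lem-gr}
the map $x_i\mapsto\bar b_i$ induces $\kk[\x]/\In_M(I)\cong\gr_\val(A)$. In
particular $\rank(\val)=\rank(M)$. Since $\gr_\val(A)$ is a domain and
$\bar b_i\neq0$, the ideal $\In_M(I)$ is prime and free of monomials. Now apply
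Proposition \ref{prop-converse}.
\end{proof}

\section{Subductive valuations and proof of Theorem \ref{th-two}}
\label{sec-graded}
We now deduce Theorem \ref{th-two}. The link with the preceding sections is the
following observation.

\begin{lemma}\label{lem-subductive}
If $\val$ is subductive with respect to a finite Khovanskii basis, then this
basis generates $A$ and $\val$ is a weight valuation for it.
\end{lemma}

\begin{proof}
Adding up the steps that reduce $f$ to zero expresses $f$ as a linear combination
of monomials in the basis, all of value $\succeq\val(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-two}]
(1) Since $\val$ is homogeneous, $F_{\val\succeq a}$ and $F_{\val\succ a}$ are
graded subspaces, so $\gr_\val(A)$ inherits the grading of $A$. Let $f$ be a
nonzero element of $A_{\leq m}=\bigoplus_{i\leq m}A_i$. In an expression
$\bar f=\sum c_\alpha\bar b^\alpha$, the terms with $\deg b^\alpha>m$ add up to
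zero, and we omit them. Subduction then stays in the finite dimensional space
$A_{\leq m}$, on which $\val$ takes finitely many values. The value increases at
each step, so we reach zero.

(2) If the valuation exists, Lemma \ref{lem-subductive} and Theorem
\ref{th-one}(2) give the cone.

Conversely, let $C$ be a prime cone with $\dim(C)\geq r$, and let $u\in C$. Put
$\delta=(\deg b_1,\dots,\deg b_n)$, which is nonzero because $d\geq 1$. Choose $N$
so large that $u_1=u-N\delta$ has a negative $i$-th entry whenever $\deg b_i>0$.
Since $I$ is $\delta$-homogeneous, its initial ideals are generated by the initial
forms of its $\delta$-homogeneous elements. These forms are the same for $u$ and
$u_1$, so $\In_{u_1}(I)=\In_C(I)$.

Choose $u_2,\dots,u_r\in C$ such that $u_1,\dots,u_r$ are linearly independent,
and let $M$ have these rows. By Proposition \ref{prop-forward} and Lemma
\ref{lem-valuation}, $\val_M$ is a valuation of rank $r$ with Khovanskii basis
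$\cB$, and its values are sums of columns of $M$. If $\deg b_i=0$, the powers of
$b_i$ lie in the finite dimensional space $A_0$, so $\val_M(b_i)=0$. Thus each
column is zero or has negative first entry. Only finitely many values can then
exceed a given one, and every sequence of subduction steps terminates.
\end{proof}

\begin{remark}\label{rem-choices}
Theorem \ref{th-two}(2) holds whether one asks that some sequence of subduction
steps terminates or that all of them do: the proof assumes the former and
produces the latter. In part (1), the proof covers every sequence of steps in
which the $\bar b^\alpha$ of each step are linearly independent, since there is
then nothing to omit. Some such restriction is necessary. For the order of
divisibility by $y$ on $\kk[x,y]$, with basis $x$, $y$, $z=x+y$, the redundant
choice $y^j+y^jx-y^jz$ takes $y^j$ to $y^{j+1}$ for every $j$.
\end{remark}

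\section{Homogeneous valuations and proof of Theorem \ref{th-three}}
Nothing above depends on this section. In addition to the preceding results we
use two standard facts of dimension theory. First, the quotient of a finitely
generated domain by a nonzero nonunit has dimension one less (Krull's principal
ideal theorem). Second, the quotient of a domain of finite transcendence degree
over $\kk$ by a nonzero prime ideal has smaller transcendence degree.

\begin{proof}[Proof of Theorem \ref{th-three}]
For any valuation $\wal$ on $A$, elements whose classes in $\gr_\wal(A)$ are
algebraically independent are themselves algebraically independent, as one sees
by taking the terms of least value in a relation. Hence $\gr_\wal(A)$ has
transcendence degree at most $d$. If $\val$ has rank $d$, the classes of $d$
elements with linearly independent values are algebraically independent. As
$\gr_\val(A)$ is finitely generated, (c) holds in this case.

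(a) $\Rightarrow$ (b) is Theorem \ref{th-two}(1).

(b) $\Rightarrow$ (c). Present $A$ by a basis with respect to which $\val$ is
subductive. By Lemma \ref{lem-subductive}, Theorem \ref{th-one}(2) and Lemma
\ref{lem-gr}, there is an integral vector $u$ with
$\gr_\val(A)\cong\gr_u(A)=R/tR$, where $R$ is the Rees algebra of Lemma
\ref{lem-rank-one}. Since $R[t^{-1}]=A[t,t^{-1}]$, the domain $R$ has dimension
$d+1$. As $R/tR\neq0$, we get $\dim R/tR=d$.

(c) $\Rightarrow$ (a). For $f=\sum f_i$ with $f_i\in A_i$, put
$\wal(f)=\min\{\val(f_i)\mid f_i\neq0\}$. This is a valuation, because it is the
Gauss extension of $\val$ to $A[s]$ composed with the embedding
$f\mapsto\sum f_is^i$. Since $\wal\preceq\val$, the identity of $A$ induces a
homomorphism
$$\phi:\gr_\wal(A)\to\gr_\val(A),$$
which kills the class of $f$ exactly when $\wal(f)\prec\val(f)$. The two
valuations agree on the homogeneous Khovanskii basis, so $\phi$ is surjective.
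Its source is a domain of transcendence degree at most $d$, and its target is a
domain of transcendence degree $d$. Hence $\phi$ is injective, and $\val=\wal$.
\end{proof}

\end{document}
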